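\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem*{assumption*}{Assumption}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Joint large deviations of $L$-functions]{A short proof of joint large deviations\\ for $L$-functions on the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Inoue and Li on large deviations in the joint central limit theorem for $L$-functions, under the same hypotheses and with slightly smaller error terms. Their bounds for joint moments follow from the same argument. The main point is that, once the small primes are removed, the relevant prime sums are so nearly Gaussian that an additive approximation already determines the tails.
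\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Selberg \cite{Se46} discovered that the values of $\log\zeta(\frac12+it)$ follow a normal law. Bombieri and Hejhal \cite{BH} proved that different $L$-functions do so independently: under suitable hypotheses on $F_1,\dots,F_r$, and for fixed $V_1,\dots,V_r$,
\begin{equation}\label{BH}
\frac1T\meas\Bigl\{t\in[T,2T]:\frac{\log|F_j(\frac12+it)|}{\sqrt{\frac{n_j}{2}\log\log T}}>V_j\text{ for all }j\Bigr\}\sim\prod_{j=1}^r\Psi(V_j).
\end{equation}
Here the $n_j$ are positive constants and $\Psi(V)=(2\pi)^{-1/2}\int_V^\infty e^{-u^2/2}\,du$.

One would like the $V_j$ to grow with $T$. For $\zeta$, Radziwi\l\l{} \cite{Ra} reached $V\ll(\log\log T)^{1/10-\varepsilon}$, and Inoue \cite{In19} obtained the upper bound with the exponent $1/6$. The main theorem of Inoue and Li \cite[Theorem 2.1]{IL} gives the exponents $1/10$ and $1/6$ for the joint distribution. It applies to arbitrary real projections of the logarithms and does not require the Ramanujan conjecture.

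Longer ranges are now known for some single $L$-functions. Hagen and Heap \cite{HH} prove the asymptotic for $\log|\zeta|$ when $V=o(\sqrt{\log\log T})$, using mean values of $\zeta$ and mollifiers. Hughes \cite{Hu} finds the order of the tails and exponential moments of the argument of a Dirichlet $L$-function, starting from the location of its zeros on the critical line. These results do not cover the joint theorem, and we do not use them.

In this paper we give a much shorter proof of the theorem of Inoue and Li (Theorem \ref{main} below). The argument also yields their moment estimates, of which the following \cite[Theorem 1.1]{IL} is a special case.

\begin{theorem}\label{dirichlet}
Let $\chi_1,\dots,\chi_r$ be distinct primitive Dirichlet characters, one of which may be trivial. With $L_j=L(\frac12+it,\chi_j)$, put
\begin{align*}
M_1&=\min_j|L_j|, & M_2&=\bigl(\max_j|L_j|\bigr)^{-1},\\
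M_3&=\exp\bigl(\min_j\Im\log L_j\bigr), & M_4&=\exp\bigl(-\max_j\Im\log L_j\bigr).
\end{align*}
There is a constant $B>0$, depending on the characters, such that for each sufficiently small fixed $k>0$ and all large $T$,
\begin{align*}
\int_T^{2T}M_\nu^{2k}\,dt&\le T(\log T)^{k^2/r+Bk^3}\qquad(\nu=1,3,4),\\
\int_T^{2T}M_\nu^{2k}\,dt&\ge T(\log T)^{k^2/r-Bk^3}\qquad(\nu=2,3,4).
\end{align*}
Under the Riemann Hypothesis for these $L$-functions, the bounds hold for every fixed $k>0$, with any fixed $\varepsilon>0$ in place of $Bk^3$.
\end{theorem}

\begin{remark}
The lower bound for $M_3$ is printed with $+Bk^3$ in \cite[Theorem 1.1]{IL}. The intended sign, used here, is that of \cite[Theorem 2.4]{IL}.
\end{remark}

\subsection{Proof sketch and outline of the paper}
There are two steps. The first replaces $\log F(\frac12+it)$ by a sum over primes. In \cite{IL} this is done with a hybrid Euler--Hadamard formula and high moments of quantities evaluated at Selberg's variable abscissa $\sigma_{X,t}$. We apply the simplest form of Selberg's explicit formula \cite{Se44} to the right of one fixed abscissa, and dispose of the zeros far from the critical line by one first moment. The device of bounding a sum over zeros in terms of itself is Selberg's \cite{Se44,Se46}. The use of the sign of the nearest zeros goes back to Soundararajan \cite{So} and Inoue \cite{In19}. For $\zeta$, a formula of the same shape with a variable abscissa is \cite[Proposition 1]{In22}.

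The second step finds the distribution of the prime sums, and here the saving is larger. Inoue and Li analyse a moment generating function at complex arguments, tilt the measure, and apply Beurling--Selberg functions in $r$ dimensions. None of this is needed. The primes up to $\exp((\log\log T)^2)$ contribute no more than the error already made in the first step, so they can be deleted. If a Gaussian vector is put in their place, the result is Gaussian up to $\exp(-c(\log\log T)^2)$ in total variation. This is far smaller than the probabilities to be estimated. That sums over large primes are very nearly Gaussian is familiar from work on maxima of $\zeta$ \cite{ABH,ABR}, and Gaussian smoothing is classical. What we add is the observation that these two facts suffice for the whole theorem.

Section \ref{results} contains the definitions and results. The two steps occupy Sections \ref{approx} and \ref{poly}, and Section \ref{proofmain} combines them to prove the main theorem. Section \ref{proofmom} treats moments, and Section \ref{remarks} contains closing remarks. No result of \cite{IL} is used.

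\section{\textbf{Definitions and Results}}\label{results}

Following \cite{IL}, let $\mathcal S^\dagger$ be the class of functions $F$ with these properties.
\begin{itemize}
\item[(S1)] $F(s)=\sum_n a_F(n)n^{-s}$, with absolute convergence for $\sigma=\Re s>1$.
\item[(S2)] For some integer $m_F\ge0$, the function $(s-1)^{m_F}F(s)$ is entire of finite order.
\item[(S3)] For a finite product $\Gamma_F(s)=Q^s\prod_i\Gamma(\lambda_is+\mu_i)$ with $Q,\lambda_i>0$ and $\Re\mu_i\ge-\frac12$, the function $\Phi=\Gamma_FF$ satisfies $\Phi(s)=\omega\overline{\Phi(1-\bar s)}$, where $|\omega|=1$.
\item[(S4)] $F(s)=\prod_p\exp\bigl(\sum_{m\ge1}b_F(p^m)p^{-ms}\bigr)$, where $b_F(n)\ll n^{\vartheta_F}$ for some $\vartheta_F<\frac12$. We set $b_F(n)=0$ when $n$ is not a prime power. Note that $b_F(p)=a_F(p)$.
\item[(S5)] $\sum_p|b_F(p^m)\log p^m|^2p^{-m}<\infty$ for each $m\ge2$.
\end{itemize}

\begin{assumption*}[$\mathscr A$]
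The tuples $\bm F=(F_1,\dots,F_r)\in(\mathcal S^\dagger)^r$ and $\bm\theta\in\RR^r$ satisfy the following.
\begin{itemize}
\item[(A1)] There are $n_j>0$ such that, as $y\to\infty$,
\[
\sum_{p\le y}\frac{|a_{F_j}(p)|^2}{p}=n_j\log\log y+O(1),\qquad
\sum_{p\le y}\frac{a_{F_i}(p)\overline{a_{F_j}(p)}}{p}=O(1)\quad(F_i\ne F_j).
\]
\item[(A2)] If $i\neq j$ and $F_i=F_j$, then $\theta_i-\theta_j\equiv\pi/2\pmod\pi$.
\item[(A3)] There is $\kappa>0$ such that, uniformly for $T\ge3$ and $\frac12\le\sigma\le1$, each $F_j$ has $O(T^{1-\kappa(\sigma-1/2)}\log T)$ nontrivial zeros $\beta+i\gamma$ with $\beta\ge\sigma$ and $0\le\gamma\le T$.
\end{itemize}
\end{assumption*}

We assume $\mathscr A$ throughout, and $T$ is large. The letters $c$ and $C$ denote small and large positive constants. They and all implied constants depend only on $\bm F$ unless indicated. We regard $t$ as uniformly distributed on $[T,2T]$, and write $\PP$ and $\EE$ for probability and expectation. Logarithms are defined by horizontal continuation from $+\infty$, and the null set of ordinates of zeros is ignored. Put
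\[
\ell=\log\log T,\qquad \sigma_j=\sqrt{n_j\ell/2},\qquad W_j=\Re e^{-i\theta_j}\log F_j(\tfrac12+it).
\]
For $\bm V\in\RR^r$ let $\|\bm V\|=\max_j|V_j|$ and
\[
\mathscr S(T,\bm V)=\{t\in[T,2T]:W_j>\sigma_jV_j\text{ for all }j\}.
\]

\subsection{Results for large deviations}
For $m=1,2$ write
\[
\Delta_m=\frac{(\|\bm V\|^{2m}+(\log\ell)^m)(\|\bm V\|+1)}{\sqrt\ell}.
\]

\begin{theorem}\label{main}
Let $A\ge1$ be fixed. If $\|\bm V\|\le A\ell^{1/10}$, then
\begin{equation}\label{main1}
\frac1T\meas\mathscr S(T,\bm V)=(1+O_A(\Delta_2))\prod_{j=1}^r\Psi(V_j).
\end{equation}
Moreover, there is $a_1=a_1(\bm F)>0$ such that for $\|\bm V\|\le a_1\sqrt\ell$,
\begin{align}
\frac1T\meas\mathscr S(T,\bm V)&\le e^{O(\Delta_1)}\prod_{j=1}^r\Psi(V_j)&&\text{if }\cos\theta_j\ge0\text{ for all }j,\label{main2}\\
\frac1T\meas\mathscr S(T,\bm V)&\ge e^{-O(\Delta_1)}\prod_{j=1}^r\Psi(V_j)&&\text{if }\cos\theta_j\le0\text{ for all }j.\label{main3}
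\end{align}
\end{theorem}

\begin{remark}
If $\|\bm V\|\le A\ell^{1/6}$, then $\Delta_1\ll_A1$. The factors in \eqref{main2} and \eqref{main3} may then be replaced by $1+O_A(\Delta_1)$ and $1-O(\Delta_1)$. Thus Theorem \ref{main} contains all three assertions of \cite[Theorem 2.1]{IL}. There the errors include a further term $\ell^{-\alpha_{\bm F}-1/2}\prod_j(1+|V_j|)$, with $\alpha_{\bm F}$ depending on $r$ and the $\vartheta_{F_j}$, and the lower bound requires this term to be small. Also, $\Delta_1$ has $\log\ell$ where \cite{IL} has $(\log\ell)^2$. Since $\Delta_1\ll1+\|\bm V\|^3/\sqrt\ell$, we recover \cite[Theorem 2.2]{IL} as well.
\end{remark}

\subsection{Moments of $L$-functions}
Let $h=\sum_jn_j^{-1}$. Put $\mu=1$ in general, and $\mu=\log\ell$ if the Riemann Hypothesis is assumed for all the $F_j$.

\begin{theorem}\label{moments}
There are constants $a_2,B>0$, depending only on $\bm F$, such that for fixed $k>0$ and $T\ge T_0(k,\bm F)$ with $k\le a_2\mu$,
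\begin{align}
\EE\exp\bigl(2k\min_jW_j\bigr)&\le(\log T)^{k^2/h+Bk^3/\mu}&&\text{if }\cos\theta_j\ge0\text{ for all }j,\label{mom1}\\
\EE\exp\bigl(2k\min_jW_j\bigr)&\ge(\log T)^{k^2/h-Bk^3/\mu}&&\text{if }\cos\theta_j\le0\text{ for all }j.\label{mom2}
\end{align}
\end{theorem}

\begin{remark}
This gives \cite[Theorems 2.4 and 2.5]{IL}, without the restrictions on the $\vartheta_{F_j}$ imposed there for the lower bounds.
\end{remark}

\subsection{A result for Dirichlet polynomials}
Put $Y=\exp(\ell^2)$, $X=T^{1/\ell^5}$, and
\[
P_F(t)=\sum_{Y<p\le X}\frac{a_F(p)}{p^{1/2+it}},\qquad \bm P=\bigl(\Re e^{-i\theta_j}P_{F_j}(t)\bigr)_{j=1}^r.
\]
Let $\bm G$ have independent centred Gaussian coordinates with variances $\sigma_j^2$.

\begin{proposition}\label{gauss}
There is a centred Gaussian vector $\bm N$, independent of $t$ and with coordinates of variance $O(\log\ell)$, such that uniformly for Borel sets $\mathcal B\subset\RR^r$,
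\[
\PP(\bm P+\bm N\in\mathcal B)=\PP(\bm G\in\mathcal B)+O(e^{-c\ell^2}).
\]
\end{proposition}

\section{\textbf{An approximate formula for $L$-functions}}\label{approx}

In this section $F$ is one of the $F_j$, and we omit it from subscripts where possible.

\begin{proposition}\label{formula}
Let $C\log\ell\le L\le\ell^{3/2}$. Outside an event of probability $O(e^{-cL})$,
\[
\log F(\tfrac12+it)=P_F(t)-S(t)+O(L),
\]
where $S(t)$ is real and $0\le S(t)\ll L^2$.
\end{proposition}

\subsection{Preliminaries}
Fix an integer $m_0$ with $m_0(\frac12-\vartheta)\ge2$. By (S4) and (S5),
\begin{equation}\label{powers}
\sum_{m>m_0}\sum_p\frac{|b(p^m)|}{p^{m/2}}<\infty,\qquad
\sum_{2\le m\le m_0}\sum_p\frac{|b(p^m)|^2}{p^m}<\infty.
\end{equation}
With (A1) and the Cauchy--Schwarz inequality, this shows that $\log F(s)=\sum b(n)n^{-s}$ converges absolutely for $\sigma>1$. So every zero $\rho=\beta+i\gamma$ has $\beta\le1$. Zeros are counted with multiplicity, and the trivial ones have bounded ordinates.

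By (S2), (S3) and the Phragm\'en--Lindel\"of principle, $F$ grows polynomially in vertical strips. Also $|F(2+it)|\gg1$. These are the only properties used in the classical proofs \cite[Theorems 9.2 and 9.6(A)]{Ti} that, for large $|t|$ and $-1\le\sigma\le2$,
\begin{equation}\label{landau}
\sum_{|\gamma-t|\le1}1\ll\log|t|,\qquad
\frac{F'}{F}(\sigma+it)=\sum_{|\gamma-t|\le1}\frac1{\sigma+it-\rho}+O(\log|t|).
\end{equation}
Finally, fix $\eta\in(0,1)$ such that the line $\sigma=-\eta$ avoids the poles of the gamma factors on both sides of (S3). On this line, (S3) and Stirling's formula give $F'/F\ll\log(|t|+2)$.

The next lemma is a standard moment estimate; compare \cite[Lemma 3]{So}.

\begin{lemma}\label{tail}
There is a constant $C_0\ge20$ with the following property. Let $|f(n)|\le1$ for all $n$, let $f(n)=0$ for $n>T^{4/L}$, and let $v\ge1+\sum_p|f(p)a(p)|^2/p$. If $L\ge C_0v$, then
\[
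\PP\Bigl(\Bigl|\sum_n\frac{f(n)b(n)}{n^{1/2+it}}\Bigr|>L\Bigr)\le\Bigl(\frac{C_0v}{L}\Bigr)^{L/5}.
\]
\end{lemma}

\begin{proof}
Let $k=\lfloor L/4\rfloor\ge L/5$, and let $U_m$ be the part of the sum over $m$-th powers of primes. Write $U_m^k=\sum_{n\le T}\alpha_nn^{-it}$. An integer is an ordered product of $k$ such powers in at most $k!$ ways. So for $m\le m_0$, \eqref{powers} gives $\sum|\alpha_n|^2\le k!\,(Cv)^k$. The mean value theorem \cite{MV} states that $\EE|\sum_{n\le T}\alpha_nn^{-it}|^2\ll\sum|\alpha_n|^2$, whence $(\EE|U_m|^{2k})^{1/2k}\ll\sqrt{kv}$. The terms with $m>m_0$ total $O(1)$. By the inequalities of Minkowski and Markov, the probability is at most $(C_0kv/L^2)^k\le(C_0v/L)^k$.
\end{proof}

\subsection{The contribution of the zeros}
For $20\le L\le\log T$, put
\[
\delta=\frac{L}{\log T},\qquad x=e^{2/\delta}=T^{2/L},\qquad \sigma_0=\tfrac12+\delta,\qquad s_0=\sigma_0+it.
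\]
Let $w(n)=\min\{1,\log^+(x^2/n)/\log x\}$, where $\log^+=\max(\log,0)$, and set
\[
D_0(t)=\sum_n\frac{b(n)w(n)}{n^{s_0}},\qquad D_1(t)=\delta\sum_n\frac{b(n)w(n)\log n}{n^{s_0}}.
\]
From now on $\rho$ runs over the zeros with $T/2\le\gamma\le3T$. Call $\rho$ \emph{good} if $\beta\le\frac12+\frac\delta2$ and \emph{bad} otherwise, and define
\[
H(t)=\sum_{\rho\text{ bad}}x^{2\beta-1}\frac{\delta^2}{\delta^2+(t-\gamma)^2}.
\]

\begin{lemma}\label{bad}
If $C\le L\le\log T$, then $\PP(H>\frac12)\ll e^{-cL}$.
\end{lemma}

\begin{proof}
For $m\ge1$, consider the zeros with $m\delta/2<\beta-\frac12\le(m+1)\delta/2$. They have $x^{2\beta-1}\le e^{2m+2}$, and by (A3) there are $O(Te^{-\kappa mL/2}\log T)$ of them. Hence
\[
\EE H\le\frac{\pi\delta}{T}\sum_{\rho\text{ bad}}x^{2\beta-1}\ll L\sum_{m\ge1}e^{2m-\kappa mL/2}\ll e^{-cL}.
\]
Now apply Markov's inequality.
\end{proof}

\begin{lemma}\label{pointwise}
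Let $t\in[T,2T]$ satisfy $H(t)\le\frac12$, and put $R=L+|D_1(t)|$. Then
\[
\log F(\tfrac12+it)=D_0(t)-S(t)+O(R),\qquad 0\le S(t)\ll R\,\log^+\frac{\delta}{\min_\rho|t-\gamma|}.
\]
\end{lemma}

\begin{proof}
Let $g(z)=(x^{2z}-x^z)/(z^2\log x)$, which has a simple pole of residue $1$ at $z=0$. For $s=\sigma+it$ with $\sigma\ge\sigma_0$, Perron's formula gives
\[
\sum_n\frac{b(n)w(n)\log n}{n^s}=-\frac1{2\pi i}\int_{\Re z=2}\frac{F'}{F}(s+z)g(z)\,dz.
\]
Move the contour to $\Re(s+z)=-\eta$, crossing at heights where $F'/F\ll\log^2|z|$; these exist by \eqref{landau}. The new integral is $\ll x^{-\sigma}\log T/\log x\ll Lx^{-\sigma}$. The pole of $F$ and the zeros with ordinates outside $[T/2,3T]$ contribute $\ll Lx^{3/2-\sigma}/T\le Lx^{-\sigma}$. Therefore
\begin{equation}\label{explicit}
-\frac{F'}{F}(s)=\sum_n\frac{b(n)w(n)\log n}{n^s}+\sum_\rho g(\rho-s)+O(Lx^{-\sigma}).
\end{equation}

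Put $z_\rho=\delta/(s_0-\rho)$ and $Z=\sum_{\rho\text{ good}}|z_\rho|^2$. Since $H(t)\le\frac12$, every bad zero has $|t-\gamma|\ge\delta$, and so
\begin{equation}\label{badsum}
\sum_{\rho\text{ bad}}x^{2\beta-1}\frac{\delta^2}{(t-\gamma)^2}\le2H(t)\le1.
\end{equation}
Recall that $\delta\log x=2$. For a good zero we have $|s-\rho|\ge|s_0-\rho|$ and $x^{\beta-\sigma}\le e^{-1}x^{\sigma_0-\sigma}$. For a bad zero, both $x^{\beta-\sigma}$ and $x^{2(\beta-\sigma)}$ are at most $x^{2\beta-1}x^{\sigma_0-\sigma}$. Thus
\[
\delta|g(\rho-s)|\le x^{\sigma_0-\sigma}\times
\begin{cases}
e^{-1}|z_\rho|^2&(\rho\text{ good}),\\
x^{2\beta-1}\delta^2/(t-\gamma)^2&(\rho\text{ bad}),
\end{cases}
\]
and \eqref{explicit} and \eqref{badsum} yield
\begin{equation}\label{key}
\delta\Bigl|\frac{F'}{F}(s)+\sum_n\frac{b(n)w(n)\log n}{n^s}\Bigr|\le x^{\sigma_0-\sigma}\Bigl(\frac Ze+O(L)\Bigr)\qquad(\sigma\ge\sigma_0).
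\end{equation}

We next bound $Z$. By \eqref{landau},
\begin{equation}\label{sumz}
\delta\frac{F'}{F}(s_0)=\sum_{|\gamma-t|\le1}z_\rho+O(L).
\end{equation}
Now $\Re z_\rho=\delta^{-1}(\sigma_0-\beta)|z_\rho|^2$. This is at least $\frac12|z_\rho|^2$ for good zeros. For bad zeros it is at least $-x^{2\beta-1}|z_\rho|^2$, because $x^{2\beta-1}=e^{4(\beta-1/2)/\delta}$, and these terms total at least $-1$ by \eqref{badsum}. The zeros with $|\gamma-t|>1$ contribute $O(\delta^2\log T)=O(L)$ to $Z$. Hence \eqref{sumz}, and \eqref{key} at $s_0$, give
\[
\frac Z2\le\delta\Re\frac{F'}{F}(s_0)+O(L)\le|D_1(t)|+\frac Ze+O(L).
\]
So $Z\ll R$. We insert this in \eqref{key}, which we use both at $s_0$ and integrated over $\sigma\ge\sigma_0$. With \eqref{badsum} and \eqref{sumz}, we obtain
\begin{equation}\label{three}
\sum_\rho|z_\rho|^2\ll R,\qquad\sum_{|\gamma-t|\le1}z_\rho\ll R,\qquad\log F(s_0)=D_0(t)+O(R).
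\end{equation}

It remains to pass to the critical line. Integrating \eqref{landau} over $\frac12\le\sigma\le\sigma_0$ gives
\[
\log F(\tfrac12+it)=\log F(s_0)+\sum_{|\gamma-t|\le1}\log(1-z_\rho)+O(L),
\]
with principal logarithms in the sum. Considering $|z|\le\frac12$ and $|z|>\frac12$ separately, one sees that
\[
\log(1-z)=-z-\log^+\frac1{2|1-z|}+O(|z|^2).
\]
By \eqref{three}, the asserted formula holds with
\[
S(t)=\sum_{|\gamma-t|\le1}\log^+\frac1{2|1-z_\rho|}\ge0.
\]
A nonzero term has $|z_\rho|>\frac12$, so there are $O(R)$ of them. For each of these,
$2|1-z_\rho|=2|z_\rho|\,|\frac12+it-\rho|/\delta\ge|t-\gamma|/\delta$, which gives the upper bound for $S(t)$.
\end{proof}

\subsection{Proof of Proposition \ref{formula}}
We exclude three events:
\begin{itemize}
\item[(E1)] $H(t)>\frac12$;
\item[(E2)] $|D_0(t)-P_F(t)|>L$ or $|D_1(t)|>L$;
\item[(E3)] $|t-\gamma|\le\delta e^{-L}$ for some $\rho$.
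\end{itemize}
Outside (E1) and (E2), Lemma \ref{pointwise} gives the formula with $S\ge0$. Outside (E3) as well, it gives $S\ll L^2$.

Lemma \ref{bad} bounds the probability of (E1). There are $O(T\log T)$ zeros $\rho$, so (E3) has probability $O(Le^{-L})$. Since $X\le x$, both polynomials in (E2) have the form considered in Lemma \ref{tail}, with
\[
f(n)=w(n)n^{-\delta}-\bm 1_{\{n\text{ prime},\ Y<n\le X\}}\qquad\text{and}\qquad f(n)=\delta w(n)n^{-\delta}\log n.
\]
For $Y<p\le X$, both satisfy $|f(p)|\le\delta\log X\le1/\ell$. By (A1), the primes $p\le Y$ and $X<p\le T$ contribute $O(\log\ell)$ to $\sum|a(p)|^2/p$. So we may take $v\ll\log\ell$, and
\begin{equation}\label{E2}
\PP(\text{E2})\le2\bigl(O(\log\ell)/L\bigr)^{L/5}.
\end{equation}
This is $O(e^{-L/5})$ when $L\ge C\log\ell$ with $C$ large enough. \qed

\section{\textbf{Proof of the result for Dirichlet polynomials}}\label{poly}

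For $\bm\xi\in\RR^r$ and $Y<p\le X$, put $c_p=p^{-1/2}\sum_j\xi_je^{-i\theta_j}a_{F_j}(p)$, so that $\bm\xi\cdot\bm P=\Re\sum_pc_pp^{-it}$. Let $\Sigma_0$ be the real symmetric matrix with $\bm\xi\cdot\Sigma_0\bm\xi=\frac12\sum_p|c_p|^2$, and let $|\bm\xi|$ be the Euclidean norm.

\begin{lemma}\label{char}
For $|\bm\xi|\le\ell$ we have $\EE e^{i\bm\xi\cdot\bm P}=e^{-\bm\xi\cdot\Sigma_0\bm\xi/2}+O(e^{-c\ell^2})$.
\end{lemma}

\begin{proof}
By (A1), and by (S4) with $p>Y$,
\begin{equation}\label{cp}
\sum_p|c_p|^2\ll\ell^3,\qquad\max_p|c_p|\ll e^{-c\ell^2}.
\end{equation}
Let $U=\bm\xi\cdot\bm P$ and $U^*=\Re\sum_pc_p\mathcal X_p$, where the $\mathcal X_p$ are independent and uniform on the unit circle. Put $M=\lfloor\ell^4\rfloor$.

For $m\le2M$, expand $U^m$ as a combination of terms $(n/n')^{it}$ with $n,n'\le X^m$. The coefficients have absolute sum at most $(\sum|c_p|)^m\le X^m$. The terms with $n=n'$ give $\EE (U^*)^m$, and every other $(n/n')^{it}$ has mean $O(X^m/T)$. Since $X^{4M}\le T^{1/2}$,
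\[
\EE U^m=\EE (U^*)^m+O(T^{-1/2}).
\]
As in Lemma \ref{tail}, $\EE (U^*)^{2M}\le M!\,(\sum|c_p|^2)^M$. For real $u$, the Taylor polynomial of $e^{iu}$ of degree $2M-1$ has error at most $u^{2M}/(2M)!$. Hence
\[
\EE e^{iU}-\EE e^{iU^*}\ll T^{-1/2}+\Bigl(\frac1M\sum_p|c_p|^2\Bigr)^M\ll e^{-\ell^2}.
\]
Finally, $\EE e^{i\Re c_p\mathcal X_p}=e^{-|c_p|^2/4}+O(|c_p|^4)$, and both the expectation and the exponential have modulus at most $1$. Their products over $p$ therefore differ by $O(\sum|c_p|^4)$, which is $O(e^{-c\ell^2})$ by \eqref{cp}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gauss}]
The $(i,j)$ entry of $\Sigma_0$ is
\[
\frac12\Re\Bigl(e^{-\sqrt{-1}(\theta_i-\theta_j)}\sum_{Y<p\le X}\frac{a_{F_i}(p)\overline{a_{F_j}(p)}}{p}\Bigr).
\]
For $i\ne j$ this is $O(1)$, by (A1) if $F_i\ne F_j$ and by (A2) otherwise. For $i=j$ it is $\frac12n_j(\ell-7\log\ell)+O(1)$. Thus
\[
\Sigma:=\diag(\sigma_j^2)-\Sigma_0=\tfrac72(\log\ell)\diag(n_j)+O(1),
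\]
and the eigenvalues of $\Sigma$ lie between $1$ and $O(\log\ell)$. Let $\bm N$ be centred Gaussian with covariance $\Sigma$, independent of $t$.

By Fourier inversion and Lemma \ref{char}, the densities of $\bm P+\bm N$ and $\bm G$ differ everywhere by at most
\[
\int_{\RR^r}\bigl|\EE e^{i\bm\xi\cdot\bm P}-e^{-\bm\xi\cdot\Sigma_0\bm\xi/2}\bigr|\,e^{-\bm\xi\cdot\Sigma\bm\xi/2}\,d\bm\xi
\ll e^{-c\ell^2}+\int_{|\bm\xi|>\ell}e^{-|\bm\xi|^2/2}\,d\bm\xi\ll e^{-c\ell^2}.
\]
Integrate over $\mathcal B\cap[-\ell^2,\ell^2]^r$. The vector $\bm G$ leaves this cube with probability $O(e^{-c\ell^3})$. After decreasing $c$, we get $\PP(\bm P+\bm N\in\mathcal B)\ge\PP(\bm G\in\mathcal B)-O(e^{-c\ell^2})$. The same inequality for the complement of $\mathcal B$ completes the proof.
\end{proof}

\section{\textbf{Proof of Theorem \ref{main}}}\label{proofmain}

\begin{lemma}\label{compare}
There are constants $C_1,c_1>0$ such that, for $\bm u\in\RR^r$ and $C_1\log\ell\le L\le\ell^{3/2}$,
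\begin{align}
\PP(W_j>u_j\text{ for all }j)&\le\prod_j\Psi\Bigl(\frac{u_j-C_1L^m}{\sigma_j}\Bigr)+O(e^{-c_1L}),\label{up}\\
\PP(W_j>u_j\text{ for all }j)&\ge\prod_j\Psi\Bigl(\frac{u_j+C_1L^m}{\sigma_j}\Bigr)-O(e^{-c_1L})\label{low}
\end{align}
with $m=2$. We may take $m=1$ in \eqref{up} if all $\cos\theta_j\ge0$, and in \eqref{low} if all $\cos\theta_j\le0$.
\end{lemma}

\begin{proof}
We have $\PP(\|\bm N\|>L)\ll\exp(-cL^2/\log\ell)$. So by Proposition \ref{formula}, outside an event of probability $O(e^{-cL})$,
\[
W_j=(\bm P+\bm N)_j-S_j\cos\theta_j+O(L),\qquad0\le S_j\ll L^2,
\]
for all $j$. Hence $|W_j-(\bm P+\bm N)_j|\le C_1L^2$. Also $W_j\le(\bm P+\bm N)_j+C_1L$ if $\cos\theta_j\ge0$, and $W_j\ge(\bm P+\bm N)_j-C_1L$ if $\cos\theta_j\le0$. Now apply Proposition \ref{gauss} to the shifted orthants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{compare} with
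\[
u_j=\sigma_jV_j,\qquad L=K(\|\bm V\|^2+\log\ell),\qquad K=\max(C_1,8r/c_1).
\]
We take $m=2$ for \eqref{main1}, and $m=1$ for \eqref{main2} and \eqref{main3}. The shifts $\tau_j=C_1L^m/\sigma_j$ satisfy $\tau_j(\|\bm V\|+1)\ll\Delta_m$. They also satisfy $\tau_j\le\|\bm V\|+1$: for $m=2$ because $\tau_j\ll_A\ell^{-1/10}$, and for $m=1$ provided $a_1$ is small enough.

For all real $u$ we have $|\Psi'(u)|/\Psi(u)\ll1+|u|$ and $\Psi(u)\gg e^{-u^2}$. The first bound gives
\[
\prod_j\Psi(V_j\pm\tau_j)=e^{O(\Delta_m)}\prod_j\Psi(V_j).
\]
The second gives
\[
e^{-c_1L}\le\ell^{-1}e^{-8r\|\bm V\|^2}\ll\ell^{-1}\prod_j\Psi(V_j\pm\tau_j).
\]
So the additive errors in \eqref{up} and \eqref{low} amount to factors $1+O(1/\ell)=e^{O(\Delta_m)}$. This proves \eqref{main2} and \eqref{main3}. It also proves \eqref{main1}, since $\Delta_2\ll_A1$ in that range.
\end{proof}

\section{\textbf{Proofs of Theorem \ref{moments} and Theorem \ref{dirichlet}}}\label{proofmom}

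\begin{lemma}\label{extra}
There is a constant $c_2>0$ with the following properties.
\begin{itemize}
\item[(i)] For $\ell^{1/3}\le L\le\ell^{3/2}$, the cases $m=1$ of Lemma \ref{compare} hold with error $O(e^{-c_2\mu L})$.
\item[(ii)] If $\cos\theta_1\ge0$ and $u\ge\ell^{3/2}$, then $\PP(W_1>u)\ll e^{-c_2\mu u}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Only the conditional case is new. Under the Riemann Hypothesis there are no bad zeros, so (E1) is empty. The event (E3) need not be excluded, since the cases $m=1$ use only $S_j\ge0$. The remaining errors are \eqref{E2}, $\exp(-cL^2/\log\ell)$ and $e^{-c\ell^2}$. Each is $O(e^{-cL\log\ell})$ in this range.

(ii) When $H(t)\le\frac12$, Lemma \ref{pointwise} gives $W_1\le C_2(L+|D_0|+|D_1|)$ for a constant $C_2$. For $L=\log T$ there are no bad zeros, and $D_0,D_1$ are bounded. Hence $W_1\le3C_2\log T$ almost everywhere, and we may assume that $L:=u/(3C_2)\le\log T$. With this $L$, the inequality $W_1>u$ implies $H>\frac12$, $|D_0|>L$ or $|D_1|>L$. The first event has probability $O(e^{-cL})$, and is empty under the Riemann Hypothesis. By Lemma \ref{tail} with $v\ll\ell$, the other two have probability $O(e^{-cL\log\ell})$.
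\end{proof}

\begin{proof}[Proof of Theorem \ref{moments}]
Let $W=\min_jW_j$ and $\varepsilon=3k/(c_2\mu)$. Choose $a_2$ so small that $\varepsilon\le1$ and $C_1\varepsilon\le\frac14$. For $\sqrt\ell\le u\le\ell^{3/2}$ and $T\ge T_0(k,\bm F)$, Lemma \ref{extra}(i) applies with $u_j=u$ and $L=\varepsilon u$. Its error is then $O(e^{-3ku})$. Note that $\sum_j(2\sigma_j^2)^{-1}=h/\ell$.

Suppose that all $\cos\theta_j\ge0$. Since $\Psi(V)\le e^{-V^2/2}$ for $V\ge0$,
\[
\PP(W>u)\le\exp\bigl(-h(1-C_1\varepsilon)^2u^2/\ell\bigr)+O(e^{-3ku})
\]
for $\sqrt\ell\le u\le\ell^{3/2}$. By Lemma \ref{extra}(ii) this also holds for larger $u$. Therefore
\[
\EE e^{2kW}=\int_{-\infty}^\infty2ke^{2ku}\PP(W>u)\,du\ll_ke^{2k\sqrt\ell}+\sqrt\ell\,\exp\Bigl(\frac{k^2\ell}{h(1-C_1\varepsilon)^2}\Bigr).
\]

Suppose instead that all $\cos\theta_j\le0$, and take $u=k\ell/h$. The main term in \eqref{low} is $\gg_k\ell^{-r/2}\exp(-(1+C_1\varepsilon)^2k^2\ell/h)$, which dominates the error $O(e^{-3k^2\ell/h})$. Therefore
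\[
\EE e^{2kW}\ge e^{2ku}\PP(W>u)\gg_k\ell^{-r/2}\exp\Bigl(\bigl(2-(1+C_1\varepsilon)^2\bigr)\frac{k^2\ell}{h}\Bigr).
\]

In both cases the main exponential is $(\log T)^{k^2/h+O(k^3/\mu)}$. For large $T$, the other factors are absorbed by one more factor $(\log T)^{k^3/\mu}$. This proves \eqref{mom1} and \eqref{mom2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dirichlet}]
The functions $L(s,\chi_j)$ belong to $\mathcal S^\dagger$. They satisfy (A1) with $n_j=1$, by Mertens' theorem in arithmetic progressions, and (A3) by the theorems of Selberg \cite{Se46} and Fujii \cite{Fu}. Condition (A2) is vacuous, and $h=r$. Taking all $\theta_j$ equal to $0$, $\pi$, $\pi/2$ or $-\pi/2$ makes $\exp(\min_jW_j)$ equal to $M_1$, $M_2$, $M_3$ or $M_4$ respectively. Now apply Theorem \ref{moments}.
\end{proof}

\section{\textbf{Concluding remarks}}\label{remarks}

\subsection{The exponents}
The exceptional events must be rarer than a Gaussian tail, which forces $L\gg\|\bm V\|^2$. A shift of size $L^m$ changes that tail by a factor $\exp(O(L^m\|\bm V\|/\sqrt\ell))$. The limits $\|\bm V\|^5\ll\sqrt\ell$ and $\|\bm V\|^3\ll\sqrt\ell$ therefore come entirely from Proposition \ref{formula}. The Gaussian approximation has ample room to spare.

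\subsection{Other results of Inoue and Li}
The paper \cite{IL} also contains sharper conditional tail bounds, and asymptotic formulas for Dirichlet polynomials with an explicit arithmetic factor. We have not reproved these. The arithmetic factor depends on the small primes, which we discard, and it plays no part in the theorems above.

\end{document}
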